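\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Carriers and multiline queues]
{Carriers and multiline queues for the TASEP\\ with two families of rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multispecies TASEP on a ring is integrable when species $a<b$ are
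exchanged at rate $x_a-y_b$. Multiline queues describe its stationary state
when all $y_b$ vanish. Using carriers that intertwine time evolutions, we
extend this description to arbitrary $x$, $y$ and arbitrary multiplicities,
and put it in matrix product form. This solves a problem posed by Cantini and
by Kim and Williams. For distinct species we also show that the stationary
weights are polynomials in the rates with nonnegative integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Ferrari and Martin \cite{FM} expressed the stationary state of the
multispecies totally asymmetric simple exclusion process (TASEP) on a ring by
multiline queues. Their algorithm was later recognized as a composition of
combinatorial $R$'s \cite{KMO}. Lam and Williams \cite{LW} gave the exchange
of species $a<b$ a rate $x_a$. For that model a weighted multiline queue
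formula was conjectured by Ayyer and Linusson \cite{AL} and proved by Arita
and Mallick \cite{AM}.

Cantini \cite{C} studied the larger integrable family with rates $x_a-y_b$.
It contains Karimipour's model $x=y$ \cite{K} and the general three species
model, which includes the TASEP with an impurity \cite{M}. He characterized
the stationary weights by divided difference equations and evaluated some of
them. He asked for a generalization of multiline queues and for a matrix
product representation, and conjectured positivity in $x$ and $-y$
\cite[Conjecture 2]{C}. Kim and Williams \cite{KW} evaluated the weights of
the evil-avoiding states. For $n$ distinct species these number
$O((2+\sqrt2)^n)$, out of $(n-1)!$ states up to rotation. A combinatorial
formula for all states with $y\ne0$ is their Problem 11.1. To our knowledge
it has remained open.

Our main result, {\sc Theorem} \ref{th:main}, is such a formula. It holds for
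all multiplicities and yields a matrix product representation. Some of its
terms can be negative. {\sc Theorem} \ref{th:pos} shows that the signs
cancel: for distinct species the weights are positive in the rates
themselves, which is stronger than Cantini's conjecture.

The method comes from the work of Hatayama, Kuniba, Okado, Takagi and Yamada
on soliton cellular automata \cite{HKOTY}. They pass an auxiliary carrier
through a state. The resulting operator $T_\natural$ commutes with the time
evolution and lowers a degree, so that only degree $0$ needs a direct check.
We prove both theorems in this way. Intertwiners that add one species to the
homogeneous TASEP appear in \cite{AAMP}. They rely on the fact that merging
species gives another TASEP, which fails for general $y$. We use intermediate
time evolutions that are not Markov instead.

\subsection{Three species case}\label{subsection:three}

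Put $r_{ab}=x_a-y_b$. Take one letter $2$, one letter $3$ and $k\ge1$ letters
$1$, and let a neighboring pair $ba$ with $a<b$ become $ab$ at rate $r_{ab}$.
Up to rotation the states are $2\,1^s\,3\,1^{k-s}$ with $0\le s\le k$. Write
the generator as $M-D$, where $M$ is off diagonal and $D$ records the total
rate out of each state. Let $D'$ record the total rate into each state. Then
$M-D'$ annihilates the constant vector $\one$.

Let $\Phi$ keep the letter $3$ in place with weight $1$, or move it leftward
over $d\ge1$ letters $1$ with weight $r_{22}r_{12}^{d-1}/r_{13}^d$. As a
special case of {\sc Proposition} \ref{pr:commute} one has
$(M-D)\Phi=\Phi(M-D')$. Hence $G=\Phi\one$ is stationary, where
\[
G(s)=1+\sum_{d=1}^{k-s}\frac{r_{22}r_{12}^{d-1}}{r_{13}^d}.
\]
Indeed $r_{13}G(s)-r_{12}G(s+1)=r_{23}=r_{23}G(k)$, so the current is
constant around the cycle of states. In general we need one such operator
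for each species, and the letters jumped over are rearranged by a carrier.

\subsection{Plan of the paper}

Section \ref{sec:model} defines the carriers and states the two theorems.
They are proved independently in Sections \ref{sec:proof} and \ref{sec:pos}.
Section \ref{sec:ex} gives examples, and Section \ref{sec:disc} discusses
special parameters and signs. Appendix \ref{app:mp} lists the matrix product
operators. Appendix \ref{app:eq} recalls the geometric facts used in Section
\ref{sec:pos}. Throughout, $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\section{Exclusion process and carriers}\label{sec:model}

\subsection{States and time evolution}

Fix $n\ge3$. A {\it state} is a word $w=w_1\cdots w_L$ on a ring of $L$
sites, in which the letters $1,\dots,n$ have fixed positive multiplicities.
A neighboring pair $ba$ with $a<b$ becomes $ab$ at rate $r_{ab}=x_a-y_b$. We
assume $r_{ab}>0$ for $a<b$, so the stationary distribution is unique. Our
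words are the mirror images of those in \cite{C,KW}, and our $y_b$ is the
$y_{n+1-b}$ of \cite{KW}.

We identify a function $G$ on states with the vector $\sum_wG(w)\ket{w}$. The
generator $\cL$ is the sum over neighboring pairs of
$\ket{ba}\mapsto r_{ab}(\ket{ab}-\ket{ba})$ for $a<b$.

\subsection{Carriers}\label{subsection:carriers}

Fix a letter $c$. Call the letters less than $c$ {\it small} and those
greater than $c$ {\it large}. The letters $c$ cut the ring into
{\it segments}. In a {\it $c$-step} they stay in place, and in each segment
the large letters take one turn each, from left to right.

Suppose it is the turn of the letter $b$ at site $i$. It may stay, with weight
$1$. It may also jump to a site $i'<i$, provided that the sites
$i',\dots,i-1$ currently hold small letters. The letter at $i'$ is then
loaded on a carrier. The carrier visits $i'+1,\dots,i-1$ in order and unloads
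at $i$. On each visit it exchanges its letter with that of the site, or
passes. If the carrier holds $q$ and the site holds $a$, the allowed events
and their weights are
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c}
\text{load }a&\text{exchange, }a\ge q&\text{exchange, }a<q&
\text{pass, }a<q&\text{unload}\\ \hline
\dfrac{x_c-\theta}{r_{ab}}&\dfrac{x_a-\theta}{r_{ab}}&
\dfrac{y_q-\theta}{r_{ab}}&\dfrac{r_{aq}}{r_{ab}}&1
\end{array}
\end{equation}
Here $\theta=y_c$ if this is the first event at the site during the present
$c$-step, and $\theta=y_b$ otherwise. The weight of a $c$-step is the product
of the weights of its events.

Let $\Phi_c\ket{u}$ be the weighted sum of the outcomes of all $c$-steps
starting from $u$. Note that $\Phi_1$ and $\Phi_n$ are the identity.

\subsection{Stationary weights}

A {\it multiline queue of type $w$} consists of an arbitrary state $w^{(1)}$
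and $c$-steps $w^{(c-1)}\to w^{(c)}$ for $c=2,\dots,n-1$, with
$w^{(n-1)}=w$. Its weight is the product of the weights of these steps. Let
$G(w)$ be the total weight of the multiline queues of type $w$. Thus
$G=\Phi_{n-1}\cdots\Phi_2\one$.

\begin{theorem}\label{th:main}
For all multiplicities and all $x,y$ with positive rates, the stationary
probability of $w$ is $G(w)/\sum_vG(v)$. Moreover $G(w)=1$ for the weakly
decreasing word $w$.
\end{theorem}

Reading the queues site by site gives the following; see Appendix
\ref{app:mp}.

\begin{corollary}\label{co:mp}
One has $G(w)=\mathrm{Tr}(X_{w_1}\cdots X_{w_L})$ for explicit operators
$X_1,\dots,X_n$ that do not depend on $L$ or on the multiplicities.
\end{corollary}

When each letter occurs once, the normalization used in \cite{C,KW} is
\[
\psi(w)=G(w)\prod_{a<b}r_{ab}^{\,b-a-1}.
\]
The letter $b$ jumps over $a$ at most once in a $c$-step, and only if
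$a<c<b$. Hence every multiline queue contributes to $\psi(w)$ a product of
$\binom n3$ linear forms.

\begin{theorem}\label{th:pos}
Suppose each letter occurs once. Then $\psi(w)$ is a polynomial in the rates
$r_{ab}$ $(a<b)$ with nonnegative integer coefficients. In particular it has
nonnegative coefficients as a polynomial in $x$ and $-y$.
\end{theorem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Preliminaries}

Define an operator $h$ on pairs of letters by
\[
h\ket{pq}=x_q\ket{pq}\quad(p\le q),\qquad
h\ket{qp}=y_q\ket{qp}+r_{pq}\ket{pq}\quad(p<q).
\]
It is the local term of $\cL$ plus multiplication by $x_a$, where $a$ is the
right letter. Let $h_l$ act as $h$ on the $l$-th and $(l+1)$-th letters of a
word. The next lemma is a commutation relation of the kind studied in
\cite{FG}.

\begin{lemma}\label{lem:h}
For any scalar $\beta$, the sum $h_1+\cdots+h_{k-1}$ commutes with
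$(h_{k-1}-\beta)\cdots(h_1-\beta)$.
\end{lemma}

\begin{proof}
Put $g_l=h_l-\beta$. The commutator equals
\[
\sum_l g_{k-1}\cdots g_{l+2}\,[g_l+g_{l+1},\,g_{l+1}g_l]\,g_{l-1}\cdots g_1,
\]
and the inner commutator does not depend on $\beta$. So it suffices to show
that $h_1+h_2$ commutes with $h_2h_1$ on three letters. Divide each word by
the product of $r_{pq}$ over its inversions. This replaces $r_{pq}$ in $h$ by
$1$. Let $q$ be the largest letter, and put $x=x_q$, $y=y_q$.

If $q$ occurs once, group the words according as $q$ is third, second or
first. With $h$ acting on the other two letters,
\[
h_1+h_2=\begin{pmatrix}x+h&1&0\\0&x+y&1\\0&0&y+h\end{pmatrix},\qquad
h_2h_1=\begin{pmatrix}xh&x&1\\0&xy&y\\0&0&yh\end{pmatrix}.
\]
These matrices commute. If $q$ occurs more than once, then
$h_2h_1=x(h_1+h_2-x)$.
\end{proof}

Consider words $W_0b_1W_1\cdots b_mW_m$ with fixed letters $b_j$, called
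{\it walls}. The {\it stacks} $W_j$ are possibly empty words in letters less
than all the walls. A {\it hop} across $b_j$ is the operator
$\ket{b_ja}\mapsto r_{ab_j}\ket{ab_j}$, where $a$ is the first letter of
$W_j$. For scalars $\gamma=(\gamma_0,\dots,\gamma_m)$ put
\[
H(\gamma)=\sum_{\text{pairs inside stacks}}h+\sum_{\text{walls}}\text{hop}
+\sum_j\gamma_j[W_j\ne\emptyset].
\]
We use the same definition for $m\ge2$ walls and $m$ stacks arranged
cyclically.

Let $J_j(\alpha,\beta)$ be the identity plus the sum, over nonempty suffixes
$a_1\cdots a_d$ of $W_{j-1}$, of the replacements
\[
\ket{a_1\cdots a_d}\ket{b_j}\longmapsto
\frac{\alpha-\beta}{r_{a_1b_j}\cdots r_{a_db_j}}\,
\ket{b_j}\,(h_{d-1}-\beta)\cdots(h_1-\beta)\ket{a_1\cdots a_d}.
\]
It interchanges two parameters, as do the swap operators of Petrov and Saenz
\cite{PS} for one species.

\begin{lemma}\label{lem:swap}
Suppose $(\gamma_{j-1},\gamma_j)=(\alpha,\beta)$, and let $\gamma'$ be
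obtained by interchanging these two entries. Then
$H(\gamma')J_j(\alpha,\beta)=J_j(\alpha,\beta)H(\gamma)$.
\end{lemma}

\begin{proof}
The operator $J_j$ commutes with appending a letter to $W_j$. It also
commutes with the operator that deletes the first letter of $W_{j-1}$ if this
is a given $a$, and is $0$ otherwise. Hence it commutes with the hops across
other walls, and we may assume that there is a single wall $b$.

Let there be $k\ge1$ other letters, of which $s$ lie left of $b$. Divide each
word by the product of $r_{ab}$ over the letters $a$ right of $b$. Then the
hop is $s\mapsto s+1$ with coefficient $1$. Number the letters ignoring $b$.
Put $\delta=\alpha-\beta$, $g_l=h_l-\beta$ for $0<l<k$, and $g_0=g_k=0$. The
block of $J$ from $s=\la$ to $s=\mu$ is
\[
J_{\la\la}=1,\qquad
J_{\mu\la}=\delta\,g_{\la-1}\cdots g_{\mu+1}\quad(0\le\mu<\la\le k),
\]
and is $0$ otherwise. After subtracting $k\beta$, the diagonal blocks of
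$H(\gamma)$ and $H(\gamma')$ are
\[
\Delta_s=\sum_{l\ne s}g_l+\delta[s>0],\qquad
\Delta'_s=\sum_{l\ne s}g_l+\delta[s<k].
\]
We have to show
\[
\Delta'_\mu J_{\mu\la}-J_{\mu\la}\Delta_\la=J_{\mu,\la+1}-J_{\mu-1,\la}.
\]
For $\mu>\la$ both sides vanish. For $\mu=\la$ both are
$\delta[\la<k]-\delta[\la>0]$. For $\mu<\la$, {\sc Lemma} \ref{lem:h} reduces
the left side to $g_\la J_{\mu\la}-J_{\mu\la}g_\mu$, which is the right side.
\end{proof}

\subsection{Intermediate time evolutions}

Fix $c$. Regard a segment as $W_0b_1\cdots b_mW_m$, with the large letters as
walls. Let $\Phi^{(j)}$ be the part of $\Phi_c$ in which only
$b_1,\dots,b_j$ take their turns.

\begin{lemma}\label{lem:factor}
One has $\Phi^{(1)}=J_1(x_c,y_c)$ and, for $j\ge2$,
\[
\Phi^{(j)}=J_j(x_c,y_{b_j})\,\Phi^{(j-1)}J_j(y_{b_j},y_c).
\]
\end{lemma}

\begin{proof}
In (\ref{eq:table}), exchanges are the diagonal entries of $h-\theta$ and a
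pass is the off diagonal entry. This gives the first formula.

For the second, number the small letters ignoring the walls, and remove the
denominators by rescaling as above. Let $\la_i$ be the number of small
letters initially left of $b_i$. Suppose $b_j$ moves from $\la=\la_j$ to
$\mu<\la$; the case $\mu=\la$ is trivial. Put
\[
C_\kappa=(h_{\la-1}-\theta_{\la-1})\cdots(h_{\mu+1}-\theta_{\mu+1})
(x_c-\theta_\mu),\qquad
\theta_l=\begin{cases}y_{b_j}&l<\kappa,\\ y_c&l\ge\kappa.\end{cases}
\]
For $l\ge\mu$, the site now holding the $(l+1)$-th small letter has seen an
earlier event exactly when $l<\la_{j-1}$. So the turn of $b_j$ acts as $C_s$
with $s=\max(\mu,\la_{j-1})$.

On the right side of the formula, $b_j$ first moves to some $\kappa$ with
$s\le\kappa\le\la$. That move acts on the letters beyond the $\kappa$-th, and
the later moves act on the first $\kappa$ letters. So their actions on the
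small letters commute. The product
$J_{\kappa\la}(y_{b_j},y_c)J_{\mu\kappa}(x_c,y_{b_j})$ equals
$C_\kappa-C_{\kappa+1}$ for $\kappa<\la$, and $C_\la$ for $\kappa=\la$. The
sum over $\kappa$ is $C_s$.
\end{proof}

For $0\le c\le n$, let $\cL_c$ be the sum over neighboring pairs of
\begin{align*}
\ket{qp}&\mapsto r_{pq}(\ket{pq}-\ket{qp})&&(p<q\le c),\\
\ket{ba}&\mapsto r_{ab}\ket{ab}-x_a\ket{ba},\qquad
\ket{ab}\mapsto y_b\ket{ab}&&(a\le c<b),
\end{align*}
all other pairs being sent to $0$. We call $c$ its {\it degree}. Then
$\cL_0=0$ and $\cL_n=\cL$. Define $\cK_c$ in the same way by
\[
\ket{bc}\mapsto r_{cb}\ket{cb},\qquad \ket{cb}\mapsto-r_{cb}\ket{cb}
\qquad(b>c).
\]
It annihilates every function that is invariant under interchanging
neighboring letters $\ge c$.

\begin{proposition}\label{pr:commute}
$\cL_c\Phi_c=\Phi_c(\cL_{c-1}+\cK_c)$ for $1\le c\le n$.
\end{proposition}

\begin{proof}
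The terms that move a letter $c$ are the same in $\cL_c$ and in
$\cL_{c-1}+\cK_c$. They transfer a small letter from the beginning of a
segment to the end of the previous one, or a large letter from the end of a
segment to the beginning of the next. On a segment, $\Phi_c$ commutes with
appending a small letter and with prepending a large one. It also commutes
with deleting a given small first letter or a given large last letter,
because an outcome has such a letter only if nothing happened at that site.
So these terms commute with $\Phi_c$.

The remaining terms act on each segment separately, once we assign to it the
diagonal terms of its two boundary pairs. On a segment without walls,
$\Phi_c=1$ and the two operators agree. Let $m\ge1$, and let $a$ be the first
letter of $W_0$ if there is one. The boundary terms are
\[
\begin{array}{c|cccc}
&W_0\ne\emptyset&W_0=\emptyset&W_m\ne\emptyset&W_m=\emptyset\\ \hline
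\cL_c&y_c-x_a&y_{b_1}&0&-x_c\\
\cL_{c-1}+\cK_c&-x_a&y_{b_1}-x_c&y_c&0
\end{array}
\]
Let $\Sigma$ be the sum of $x_p$ over the small letters $p$ of the segment.
Adding the inner pairs, we find that the two operators act respectively as
\begin{align*}
&H(y_c,y_{b_2},\dots,y_{b_m},x_c)-\Sigma+y_{b_1}-x_c,\\
&H(x_c,y_{b_2},\dots,y_{b_m},y_c)-\Sigma+y_{b_1}-x_c.
\end{align*}
By {\sc Lemmas} \ref{lem:swap} and \ref{lem:factor} and induction on $j$, the
operator $\Phi^{(j)}$ intertwines $H(x_c,y_{b_2},\dots,y_{b_j},y_c,\dots)$
with $H(y_c,y_{b_2},\dots,y_{b_j},x_c,\dots)$. Take $j=m$.
\end{proof}

\subsection{Interchange of walls}

It remains to dispose of $\cK_c$. Call a state {\it $c$-sorted} if its
letters $\le c$ occupy an interval of the ring in weakly decreasing order.

\begin{lemma}\label{lem:sym}
Let $c\ge1$. Suppose $F$ is rotation invariant, $\cL_cF=0$, and $F=1$ on all
$c$-sorted states. Then $F$ is invariant under interchanging neighboring
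letters greater than $c$.
\end{lemma}

\begin{proof}
Take the letters greater than $c$ as walls. We may assume that there are
$m\ge2$ of them. For an ordering $\mathbf b=(b_1,\dots,b_m)$ put
\[
F_{\mathbf b}(W_0,\dots,W_{m-1})=F(W_0b_1\cdots W_{m-1}b_m).
\]
Let $H_{\mathbf b}$ be the cyclic operator $H(y_{b_1},\dots,y_{b_m})$, and let
$\Sigma$ be the sum of $x_a$ over all letters $a\le c$ of a state. Then
$\cL_cF=0$ gives $(H_{\mathbf b}-\Sigma)F_{\mathbf b}=0$.

This equation has a one-dimensional space of solutions. Indeed, dividing
functions by $\prod_j\prod_{a\in W_j}r_{ab_{j+1}}$ turns
$H_{\mathbf b}-\Sigma$ into a Markov generator. In that chain the first letter
$a$ of $W_j$ moves to the end of $W_{j-1}$ at rate $r_{ab_{j+1}}$, and the
TASEP runs inside the stacks. From every state one can gather all letters in
$W_0$ in increasing order. So there is only one closed class.

Let $\mathbf b'=(b_2,b_1,b_3,\dots,b_m)$ and
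\[
F'=\prod_{a\in W_1}\frac{r_{ab_1}}{r_{ab_2}}\cdot
J_1(y_{b_1},y_{b_2})F_{\mathbf b}.
\]
By {\sc Lemma} \ref{lem:swap}, $J_1$ interchanges the first two stack
parameters. The product interchanges the hop weights of the first two walls.
Thus $(H_{\mathbf b'}-\Sigma)F'=0$, and $F'$ is a multiple of
$F_{\mathbf b'}$. Where $W_1=\emptyset$ we have $F'=F_{\mathbf b}$. Placing
all letters in $W_0$ in decreasing order shows that the multiple is $1$. Hence
$F_{\mathbf b}=F_{\mathbf b'}$ where $W_1=\emptyset$, as claimed.
\end{proof}

\begin{proof}[Proof of {\sc Theorem} \ref{th:main}]
Put $G_0=\one$ and $G_c=\Phi_cG_{c-1}$. These functions are rotation
invariant. A $c$-sorted state is the outcome of the trivial $c$-step only,
because its large letters are at the end of their segment. It is also
$(c-1)$-sorted. So $G_c=1$ on $c$-sorted states.

We show by induction on the degree that $\cL_cG_c=0$ and that $G_c$ is
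invariant under interchanging neighboring letters $>c$. This is clear in
degree $0$. If it holds in degree $c-1$, then $(\cL_{c-1}+\cK_c)G_{c-1}=0$.
{\sc Proposition} \ref{pr:commute} gives $\cL_cG_c=0$, and {\sc Lemma}
\ref{lem:sym} gives the invariance. For $c=n$ we get $\cL G=0$.
\end{proof}

\section{Proof of Theorem \ref{th:pos}}\label{sec:pos}

\subsection{The operator $T_\natural$}

In this section each letter occurs once and states are taken up to rotation.
Put $w_0=n\cdots21$. Let $f(w)\ge2$ be the largest $f$ for which
$f,f-1,\dots,1$ occur in this cyclic order. For $2\le f\le f(w)$ write
\[
w=f\,V_{f-1}\,(f-1)\cdots2\,V_1\,1\,V_f .
\]
Then $f(w)>f$ exactly when $f+1$ lies in $V_f$. Let $\tau_f$ replace $1$ by
$f$, and $j$ by $j-1$ for $2\le j\le f$. It changes $(V_1,\dots,V_f)$ into
$(V_2,\dots,V_f,V_1)$.

For $w\ne w_0$ put $T_\natural w=\tau_{f(w)}w$. This is the effect of a
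carrier that goes once around the ring and exchanges with every letter
$\le f(w)$. It never decreases $f(w)$, and increases it after fewer than
$f(w)$ applications. The {\it degree} of $w$ is the number of applications
needed to reach $w_0$.

For a polynomial $P(y_2,\dots,y_n)$ over $\Z[x]$ and $f\ge2$, put
\[
I_fP=\Res_\xi\frac{\prod_{b=2}^n(\xi-y_b)}{\prod_{a=1}^f(\xi-x_a)}\,
P(y_3,\dots,y_f,\xi,y_{f+1},\dots,y_n).
\]
Here $\Res_\xi$ is the sum of all finite residues, so $I_fP$ is again such a
polynomial. Put $R_f=\prod_{a\le f<b}r_{ab}$ and $I_1P=R_1P$. Define
\[
S_{w_0}=1,\qquad S_w=I_{f(w)}S_{T_\natural w}.
\]
Below, symmetry in $y_1,y_2$ means independence of $y_2$.

\begin{lemma}\label{lem:I}
Let $P$ be symmetric in $y_{f-1},y_f$. Then $I_f^2P$ is independent of $y_2$,
and
\[
I_f\bigl((y_f-x_f)P\bigr)=I_{f-1}P,\qquad I_fI_{f-1}P=(y_2-x_f)I_f^2P.
\]
\end{lemma}

\begin{proof}
The first identity follows by cancelling $\xi-x_f$. Next,
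\[
I_f^2P=\Res_\xi\Res_{\xi'}(\xi-y_2)(\xi'-\xi)\,\Omega(\xi,\xi'),
\]
where $\Omega$ is symmetric and free of $y_2$. The coefficient of $y_2$
vanishes by antisymmetry. By the first identity, $I_fI_{f-1}P$ is obtained by
inserting the factor $\xi'-x_f=(\xi'-y_2)+(y_2-x_f)$. The first summand
contributes $0$, again by antisymmetry.
\end{proof}

\begin{lemma}\label{lem:S}
\begin{itemize}
\item[(1)] If $b$ is immediately followed by $b-1$ in $w$, then $S_w$ is
symmetric in $y_{b-1},y_b$.
\item[(2)] If $2\le f<f(w)$, then $I_fS_{\tau_fw}=R_fS_w$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use induction on the degree; the case $w=w_0$ is trivial. Put $f=f(w)$ and
$v=T_\natural w$. We have $b\ne f+1$ because $f+1\notin V_f$. If $b>f+1$, the
same pair occurs in $v$. If $3\le b\le f$, the pair $b-1,b-2$ occurs in $v$.
In both cases the claim follows from the definition of $I_f$. If $b=2$, then
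$V_1=\emptyset$. So $f(v)=f$, and $u=T_\natural v$ contains the pair $f,f-1$.
By {\sc Lemma} \ref{lem:I}, $S_w=I_f^2S_u$ is independent of $y_2$.

(2) We have $f(\tau_f^jw)=f$ for $0<j<f$, and $\tau_f^fw=w$. So the left side
is $I_f^fS_w$. Evaluating the residues gives
\[
I_f^fP=R_f\sum_{\sigma\in\mathfrak S_f}
P(x_{\sigma(2)},\dots,x_{\sigma(f)},y_{f+1},\dots,y_n)
\prod_{j<b\le f}\frac{x_{\sigma(j)}-y_b}{x_{\sigma(j)}-x_{\sigma(b)}}.
\]
At the point $y_b=x_{\sigma'(b)}$ $(2\le b\le f)$ the last product equals
$[\sigma=\sigma']$. These $f!$ products therefore form a Lagrange basis of the
polynomials having degree less than $b$ in $y_b$ for $2\le b\le f$. For such
$P$ the sum equals $P$. Finally, induction on the degree of $w$ gives
$\deg_{y_b}S_w<b$ for $b\le f(w)$, directly from the definition of $I_f$.
\end{proof}

\subsection{Balance equation}

Let $D(w)$ be the total rate out of $w$. An {\it ascent} is a neighboring pair
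$ab$ with $a<b$, and $w^{ab}$ denotes the result of interchanging it. Put
$\rho_{ab}=R_a$ if $b=a+1$, and $\rho_{ab}=1$ otherwise. The next proof shows
that $T_\natural$ commutes with the moves of the TASEP up to terms controlled
by the two lemmas.

\begin{proposition}\label{pr:balance}
$D(w)S_w=\sum_{ab}\rho_{ab}S_{w^{ab}}$, the sum being over the ascents of $w$.
\end{proposition}

\begin{proof}
The only ascent of $w_0$ is $1n$, and both sides equal
$I_{n-1}1=\sum_{a<n}r_{a,a+1}$. Let $w\ne w_0$, $f=f(w)$ and $v=T_\natural w$.
By induction the identity holds for $v$. We apply $I_f$ to it.

The ascents $ab$ of $w$ with $b>f$ correspond bijectively to the ascents $a'b$
of $v$ with $b>f$, and $\tau_f(w^{ab})=v^{a'b}$. We claim that
\[
I_f(\rho_{a'b}S_{v^{a'b}})=\rho_{ab}S_{w^{ab}}.
\]
For $(a,b)=(f,f+1)$ this is {\sc Lemma} \ref{lem:S} (2). The case $(1,f+1)$
does not occur, as $f+1\notin V_f$. In all other cases $f(w^{ab})=f$, and
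$\rho_{a'b}=\rho_{ab}$ is free of $y_2,\dots,y_f$. So the claim holds.

Put $\epsilon_j=[V_j=\emptyset]$. The only other possible ascent is $1f$. It
occurs in $w$ when $\epsilon_f=1$, and in $v$ when $\epsilon_1=1$. For a
common $C$ free of $y_2,\dots,y_f$,
\[
D(w)=C-\epsilon_fx_f-\sum_{j<f}\epsilon_jy_{j+1},\qquad
D(v)=C-\epsilon_1x_f-\sum_{j<f}\epsilon_{j+1}y_{j+1}.
\]
Hence
\[
D(w)S_w-I_f(D(v)S_v)
=\epsilon_fI_f\bigl((y_f-x_f)S_v\bigr)-\epsilon_1(y_2-x_f)S_w .
\]
We must identify the right side with
$\epsilon_f\rho_{1f}S_{w^{1f}}-\epsilon_1I_f(\rho_{1f}S_{v^{1f}})$.

Suppose $\epsilon_f=1$. For $f\ge3$ we have $f(w^{1f})=f-1$ and
$T_\natural(w^{1f})=v$. For $f=2$ we have $w^{12}=v$. In both cases
\begin{equation}\label{eq:edge}
\rho_{1f}S_{w^{1f}}=I_{f-1}S_v .
\end{equation}
As $v$ contains the pair $f,f-1$, this equals $I_f((y_f-x_f)S_v)$ by
{\sc Lemmas} \ref{lem:I} and \ref{lem:S} (1).

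Suppose $\epsilon_1=1$. Then (\ref{eq:edge}) applies to $v$ and
$u=T_\natural v$, and $u$ contains the pair $f,f-1$. The same lemmas give
$I_f(\rho_{1f}S_{v^{1f}})=I_fI_{f-1}S_u=(y_2-x_f)S_w$.
\end{proof}

Let $\pi_w$ be the product of $r_{1b}\cdots r_{ib}$ over all $(i,b)$ such that
$b\ge i+2$ and $b,i+1,i$ occur in this cyclic order. This is the factor
$\mathrm{xyFact}$ of \cite{KW}. For an ascent $ab$ we have
$r_{ab}\pi_{w^{ab}}=\rho_{ab}\pi_w$. Indeed, passing to $w^{ab}$ gains the
factor indexed by $(a-1,b)$. If $b>a+1$ it loses the one indexed by $(a,b)$.
If $b=a+1$ it gains those indexed by $(a,e)$ for all $e>b$.

{\sc Proposition} \ref{pr:balance} now says that $\pi_wS_w$ is stationary.
Since $\pi_{w_0}=\prod_{a<b}r_{ab}^{b-a-1}$, we obtain
\begin{equation}\label{eq:piS}
\psi(w)=\pi_wS_w .
\end{equation}

\subsection{Positivity}

Let $w$ have degree $\ell\ge1$. For $1\le j\le\ell$ put
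\[
f_j=f(T_\natural^{j-1}w),\qquad d_j=\#\{i<j\mid i+f_i>j\},\qquad
p_j=j-1-d_j.
\]
As $i+f_i$ increases strictly, $d_j$ counts the interval $p_j<i<j$. The
sequences $f_j$, $d_j$, $p_j$ are weakly increasing, and $d_j<f_j$. The
variable inserted by $I_{f_i}$ survives for $f_i-1$ further steps, and the
$y_b$ are discarded in increasing order of $b$. Therefore
\begin{equation}\label{eq:res}
S_w=\Res_{\xi_1}\cdots\Res_{\xi_\ell}\prod_{j=1}^\ell
\frac{\prod_{b=d_j+2}^n(\xi_j-y_b)\prod_{p_j<i<j}(\xi_j-\xi_i)}
{\prod_{a=1}^{f_j}(\xi_j-x_a)}.
\end{equation}

\begin{proof}[Proof of {\sc Theorem} \ref{th:pos}]
By (\ref{eq:piS}) it suffices to treat $S_w$. We realize (\ref{eq:res}) on a
tower of projective bundles, in the manner of Kempf and Laksov \cite{KL}.

Let $E=\bigoplus_{a=1}^n(\C[t]/t^\ell)e_a$, where a torus acts on the $a$-th
summand with weight $-x_a$. Let $E_f$ be the sum of the summands with $a\le f$,
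and $E^f$ the sum of those with $a\ge f$. Let $Z$ be the variety of chains
$0=\La_0\subset\cdots\subset\La_\ell$ with $\dim\La_j=j$ and
\[
\La_j\subset A_j:=\{v\in E_{f_j}\mid tv\in\La_{p_j}\}.
\]
We have $\La_{j-1}\subset A_j$. Since $t^i\La_i=0$ and $p_j<\ell$, we also
have $\La_{p_j}\subset tE_{f_j}$. So $t$ maps $A_j$ onto $\La_{p_j}$, with
kernel $t^{\ell-1}E_{f_j}$. Thus $Z$ is a tower of projective bundles
$\mathbb P(A_j/\La_{j-1})$, with fibers of dimension $f_j-d_j-1$. Put
$\xi_j=c_1((\La_j/\La_{j-1})^*)$. By (B1), the expression (\ref{eq:res}) is
the integral over $Z$ of the Euler class of
\[
\mathcal W=\bigoplus_{b=2}^n\La_{j(b)}^*\otimes\C_{-y_b},\qquad
j(b)=\#\{j\mid d_j+2\le b\}.
\]

Let $\cN=\bigoplus_{b=2}^n(E/E^b)^*\otimes\C_{-y_b}$. Its weights are the
rates $r_{ab}$ with $a<b$. Restriction of linear forms defines an equivariant
section of $\mathcal W$ on $Z\times\cN$. Let $Y$ be its zero scheme. Its
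expected dimension is $\dim\cN-\sum_j(n-f_j)$. By (B2) and (B3), it is enough
to show that $\dim Y$ does not exceed this number.

Stratify $Z$ by the integers
$a_j=\max\{a\mid\La_j\subset\La_{j-1}+E^a\}$, and put $k_j=\max(a_j,d_j+1)$.
The map $t$ sends $A_j\cap E^{a_j}$ into $\La_{j-1}\cap E^{a_j}$, with kernel
of dimension at most $f_j-a_j+1$. So the line $\La_j/\La_{j-1}$ is confined to
a space of at most this dimension. It also lies in $A_j/\La_{j-1}$, of
dimension $f_j-d_j$. Hence the stratum has dimension at most $\sum_j(f_j-k_j)$.

The image of $\La_{j(b)}$ in $E/E^b$ has dimension
$\#\{j\le j(b)\mid a_j<b\}$. So the fiber of $Y$ over a point of the stratum
is a subspace of $\cN$ of codimension
\[
\sum_j\#\{b\le n\mid b\ge d_j+2,\ b>a_j\}=\sum_j(n-k_j).
\]
Together these give $\dim Y\le\dim\cN-\sum_j(n-f_j)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
There are two $3$-steps taking the segment $2145$ to $4512$. They pass through
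$4125$ and $4215$, and have the respective weights
\[
\frac{r_{33}r_{12}}{r_{24}r_{14}}\cdot\frac{r_{35}r_{25}}{r_{15}r_{25}},
\qquad
\frac{r_{33}(y_2-y_3)}{r_{24}r_{14}}\cdot\frac{r_{35}r_{12}}{r_{25}r_{15}}.
\]
The second carrier uses $\theta=y_5$, since the first has been at its sites.
\end{example}

\begin{example}\label{ex:four}
Let $n=4$ and $w=3421$. It arises by a $3$-step from $3421$, $3241$ and
$3214$. The function $\Phi_2\one$ takes the values $1$, $1+r_{22}/r_{14}$ and
$1$ there. Thus
\[
G(3421)=1+\frac{r_{33}}{r_{24}}\Bigl(1+\frac{r_{22}}{r_{14}}\Bigr)
+\frac{r_{33}(y_2-y_3)}{r_{24}r_{14}}.
\]
In accordance with {\sc Theorem} \ref{th:pos}, this gives
\[
\psi(3421)=r_{13}r_{14}(r_{13}r_{23}+r_{13}r_{34}+r_{24}r_{34}).
\]
Likewise the nine queues of type $1234$ add up to
\[
\psi(1234)=(r_{13}r_{14}+r_{13}r_{22}+r_{22}r_{24})
(r_{14}r_{24}+r_{14}r_{33}+r_{23}r_{33}).
\]
These are the entries for $1243$ and $1432$ in \cite[Table 1]{KW}.
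\end{example}

\begin{example}
The state $w=42351$ is not covered by the product formula of \cite{KW}. Under
$T_\natural$ it evolves as $42351\to41352\to43251\to32154=w_0$. So
$(f_j)=(2,3,4)$, $(d_j)=(0,1,1)$ and $\pi_w=r_{14}r_{15}r_{25}r_{35}$. At
$y=0$, formulas (\ref{eq:piS}) and (\ref{eq:res}) give
$x_1^2x_2x_3(\mathfrak S_{15432}+\mathfrak S_{164235})$ in terms of Schubert
polynomials. This is the value listed for $15324$ in \cite[Table 2]{KW}.
\end{example}

\section{Discussion}\label{sec:disc}

Let us see how the known cases arise. If $y=0$, the third weight in
(\ref{eq:table}) vanishes, so a carrier always leaves the smaller letter
behind. Record in row $c$ the sites of $w^{(c)}$ that hold letters $\le c$.
These rows form a multiline queue of \cite{FM}, and the carriers perform its
labeling. A jump has total weight $x_c/x_a$, where $a$ is the letter loaded.
Up to normalization this is the weight of \cite{AL,AM}.

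If $x_c=y_c$, the first load in any segment has weight $0$, and so
$\Phi_c=1$. When this holds for all $c$ we recover the uniform distribution of
\cite{K}. When it fails for a single $c$, we have $G=\Phi_c\one$. The
stationary weight is then a product over the segments between the letters $c$.

Every term in {\sc Theorem} \ref{th:main} is nonnegative if
$y_2\ge\cdots\ge y_n$ and $x_c\ge y_c$ for $1<c<n$. Outside this region there
can be cancellations, as in {\sc Example} \ref{ex:four}. {\sc Theorem}
\ref{th:pos}, evaluated at $x=1$ and $y=0$, shows that $\psi(w)$ is a sum of
as many monomials in the rates as there are Ferrari--Martin queues of type
$w$. We have not found a rule that assigns such a monomial to each queue.

\appendix

\section{Matrix product operators}\label{app:mp}

Let $\mathcal F_c$ have as basis the finite lists
$((b_1,q_1),\dots,(b_d,q_d))$ with $d\ge0$ and $q_i<c<b_i$. A list records the
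carriers that cross the bond between two sites, oldest first. Here $b_i$ is
the jumping letter and $q_i$ is the letter carried.

We define an operator $B_c(u,v)$ for a site whose letter changes from $u$ to
$v$. Its rows are indexed by the list on the left bond, and its columns by the
list on the right bond. If $u=c$, or if $u>c$ and the left list is empty, the
entry is $1$ when $v=u$ and both lists are empty, and $0$ otherwise. In all
other cases the entry is the total weight of the ways to obtain $v$ and the
right list as follows.
\begin{itemize}
\item[(1)] If $u>c$, require $b_1=u$. Delete the first pair and unload $q_1$.
\item[(2)] Let each remaining carrier, in order, exchange or pass.
\item[(3)] Either stop, or choose $b>c$, load the letter $a$ now at the site,
append $(b,a)$ to the list and put $b$ at the site.
\end{itemize}
The weights are those of (\ref{eq:table}). On
$\mathcal F_2\otimes\cdots\otimes\mathcal F_{n-1}$ put
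\[
X_v=\sum_{u_1,\dots,u_{n-2}}
B_2(u_1,u_2)\otimes\cdots\otimes B_{n-1}(u_{n-2},v).
\]

In a $c$-step the carriers start, finish and visit each site in the order of
their turns, and none crosses a letter $c$. So for a state $v$, the trace of
$B_c(u_1,v_1)\cdots B_c(u_L,v_L)$ is a finite sum, equal to the coefficient of
$\ket v$ in $\Phi_c\ket u$. Applying this for $c=n-1,\dots,2$ proves
{\sc Corollary} \ref{co:mp}.

\section{Equivariant classes}\label{app:eq}

We use torus equivariant Chow groups \cite{EG} and three standard facts. For
the first two see \cite[Chapter 3 and Proposition 14.1]{F}, and for the third
see \cite[Section 8.5]{MS}.
\begin{itemize}
\item[(B1)] Let $\mathcal V$ have Chern roots $v_i$, and let $\xi$ be the
first Chern class of the dual tautological bundle on the bundle of lines
$\mathbb P(\mathcal V)$. A polynomial $g(\xi)$ pushes forward to
$\Res_\xi g(\xi)/\prod_i(\xi+v_i)$.
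\item[(B2)] If an equivariant section of a vector bundle on a smooth variety
vanishes in the expected codimension, the Euler class is represented by an
effective invariant cycle. Proper equivariant push forward preserves this
property.
\item[(B3)] The class of an invariant subvariety of a torus representation is
a sum of products of weights of that representation.
\end{itemize}

\end{document}
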